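\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\X}{\mathbf X}
\newcommand{\XX}{\mathbb X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\YY}{\mathbb Y}
\newcommand{\x}{\mathbf x}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lie}{\mathcal L}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}

\begin{document}
\title{Tame Developments and Tail Asymptotics of Signature for Locally Pure Rough Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boedihardjo, Geng and Souris conjectured that the signature tail of a pure $m$-rough path $\exp(tl)$ recovers its local $m$-variation. Li and Gao have proved this in finite dimensions, and Medwed has proved the analogous length formula for paths of bounded variation.

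We prove the formula for every tree-reduced weakly geometric $m$-rough path whose first $m-1$ levels have finite $q$-variation for some $q<m$. The state space is a finite dimensional real Banach space with arbitrary reasonable tensor norms, or any real Banach space for which finite rank functionals are norming. The limit superior in the formula becomes a true limit along the non-vanishing degrees, and the formula fails at $q=m$. For pure rough paths we prove the conjecture in every real or complex Banach space.
\end{abstract}

\tableofcontents

\section{Introduction}

The solution of a linear controlled equation $dY=\sum_iA_iY\,dX^i$ can be expanded in the iterated integrals
\[
X^n_{0,T}=\int_{0<t_1<\dots<t_n<T}dX_{t_1}\otimes\dots\otimes dX_{t_n}.
\]
Together they form the \emph{signature} of $X$. Lyons \cite{Lyons98} defined the signature of every $p$-rough path $\X$ and showed that its $n$-th level is at most $C^n/(n/p)!$. A weakly geometric rough path without tree-like pieces is determined by its signature \cite{HL10,BGLY16}, so the rate
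\[
L_p(\X)\triangleq\limsup_{n\to\infty}\Big(\Big(\frac np\Big)!\,\|X^n_{0,T}\|\Big)^{p/n}
\]
should have a meaning in terms of the path.

\medskip\noindent\textit{Question: For which paths is $L_p(\X)$ equal to the local $p$-variation, that is, the $p$-variation computed along partitions of vanishing mesh?}\medskip

For $p=1$ this is the length conjecture, formulated for general tensor norms by Chang--Lyons--Ni \cite{CLN18}. It was proved for $C^1$ paths by Hambly--Lyons \cite{HL10} and Lyons--Xu \cite{LX17}, for a class of planar paths by Boedihardjo--Geng \cite{BG23}, and recently in full by Medwed \cite{Medwed26}.

For an integer $p=m\geqslant2$, Boedihardjo--Geng--Souris \cite{BGS20} considered \emph{pure rough paths} $\X_t=\exp(tl)$, where $l=l_1+\dots+l_m$ is a Lie polynomial. These play the role of straight lines. In dimension $d<\infty$ and for the projective norm, they proved
\[
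c(m,d)\|l_m\|\leqslant L_m(\X)\leqslant\|l_m\|,
\]
and they conjectured that the upper bound is attained. Li--Gao \cite{LG26} confirmed this for finite dimensional spaces and all reasonable tensor norms. Thus the formula was known for all reduced curves when $m=1$, and for straight lines when $m\geqslant2$.

This paper treats curves for every $m$. We call a weakly geometric $m$-rough path \emph{locally pure} if its levels below $m$ have finite $q$-variation for some $q<m$. Such a path is a $q$-rough path together with a drift $\psi$ in degree $m$. The drift may be any continuous path of bounded variation in the homogeneous Lie polynomials, and its length is the local $m$-variation. For every tree-reduced locally pure path we prove
\begin{equation}\label{eq:intro}
\lim_{n\to\infty,\ X^n_{0,T}\neq0}\Big(\Big(\frac nm\Big)!\,\|X^n_{0,T}\|\Big)^{m/n}=\|\psi\|_{1\text{-var}}.
\end{equation}
For instance, if $d\X_t=\X_t\otimes l(t)\,dt$ with $l$ merely integrable, the limit is $\int\|l_m(t)\|\,dt$. The existence of the limit goes beyond \cite{LG26} even for constant $l$. The range $q<m$ cannot be extended to $q=m$. In infinite dimensions we need an approximation condition on the tensor norms, but a separate short argument removes it for pure rough paths.

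As in \cite{BGS20}, we bound the signature from below by developing the path, dilated by a large factor $\lambda$, into a group of operators. The proofs in \cite{BGS20,LG26} follow an eigenvalue of one fixed matrix, which is not possible when $l$ depends on time. We instead construct infinite dimensional developments whose growth is subexponential in $\mu=\lambda^m$ along the imaginary axis. Their construction uses Lyndon words and the finitely dependent colouring of Holroyd--Liggett \cite{HoL16}. The Phragm\'en--Lindel\"of principle then gives a sharp estimate on short time intervals.

To join the intervals, we integrate against polynomial functions of the signature path. This device appears for $m=1$ in \cite{Medwed26}, where it is combined with the moments of a signed measure. For $m\geqslant2$ the integrals are rough, and we use a scaling argument and a second application of the Phragm\'en--Lindel\"of principle.

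\medskip\noindent\textbf{Organization of the paper.} Section \ref{sec:notions} fixes notation and states the main result, Theorem \ref{thm:main}. Section \ref{sec:examples} contains examples, the counterexample at $q=m$, and the complementary Theorem \ref{thm:pure} on pure rough paths. The two theorems are proved in Sections \ref{sec:proof} and \ref{sec:pure}. The drift is constructed in the appendix.

\section{Rough path preliminaries and statement of the main result}\label{sec:notions}

General references for this section are \cite{LQ02,FV10}.

\subsection{Tensor norms and rough paths}

Let $V$ be a Banach space, real unless stated otherwise. Its tensor powers carry \emph{reasonable tensor algebra norms}. This means that the norm in degree one is the given norm, that permutations of the factors are isometries, and that
\begin{equation}\label{eq:reasonable}
\|\xi\otimes\eta\|\leqslant\|\xi\|\,\|\eta\|,\qquad\|a\otimes b\|\leqslant\|a\|\,\|b\|
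\end{equation}
for homogeneous tensors $\xi,\eta$ and homogeneous continuous functionals $a,b$. By the Hahn--Banach theorem, equality holds in (\ref{eq:reasonable}).

We write $V^{\otimes n}$ for the completed powers, and $T((V))$, $T(V)$, $T^{(n)}(V)$ for the algebras of formal series, of finite sums, and of series truncated at degree $n$. The projection onto degree $n$ is $\pi_n$, and the dilation $\delta_\lambda$ multiplies degree $n$ by $\lambda^n$. Products of tensors are usually written by juxtaposition. The closed span of the homogeneous Lie polynomials of degree $n$ is $\Lie_n(V)$, and $\Lie^{(m)}(V)\triangleq\bigoplus_{n=1}^m\Lie_n(V)$.

\begin{defn}
A \emph{$p$-rough path} is a continuous map $\X_{s,t}=(1,X^1_{s,t},\dots,X^{\lfloor p\rfloor}_{s,t})$, $0\leqslant s\leqslant t\leqslant T$, such that $\X_{s,t}\X_{t,u}=\X_{s,u}$ in $T^{(\lfloor p\rfloor)}(V)$ and
\[
\sup_{\mathcal P}\sum_{[s,t]\in\mathcal P}\|X^k_{s,t}\|^{p/k}<\infty,\qquad1\leqslant k\leqslant\lfloor p\rfloor,
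\]
where $\mathcal P$ runs over the finite partitions of $[0,T]$. It is \emph{weakly geometric} if it takes values in $\exp\Lie^{(\lfloor p\rfloor)}(V)$.
\end{defn}

\subsection{The signature}

A $p$-rough path has a unique multiplicative extension $\XX_{s,t}=(X^n_{s,t})_{n\geqslant0}\in T((V))$ with finite $p$-variation in every degree. Its \emph{signature} is $S(\X)\triangleq\XX_{0,T}$. We use the following form of \cite[Theorems 2.2.1 and 2.2.2]{Lyons98}.

\begin{thm}[Lyons]\label{thm:lyons}
Let $\X,\tilde\X$ be $m$-rough paths on an interval. Suppose that for $1\leqslant k\leqslant m$ and all $s\leqslant t$, the three numbers
\[
\|X^k_{s,t}\|,\qquad\|\tilde X^k_{s,t}\|,\qquad\varepsilon^{-1}\|X^k_{s,t}-\tilde X^k_{s,t}\|
\]
are at most $C(t-s)^{k/m}$. Then for every $k\geqslant1$ they are at most $C_1^k(t-s)^{k/m}/(k/m)!$, where $C_1$ depends only on $C$ and $m$.
\end{thm}

The signature $g$ of a weakly geometric path satisfies the shuffle identity (see \cite{CDLL16} for Banach spaces). It expresses $g_kg_j$ as a sum of $\binom{k+j}j$ permutations of $g_{k+j}$. As observed in \cite{CLN18}, this gives
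\begin{equation}\label{eq:shuffle}
\|g_k\|\,\|g_j\|\leqslant\binom{k+j}j\|g_{k+j}\|.
\end{equation}
Hence $\mathcal N(g)\triangleq\{n\geqslant1:g_n\neq0\}$ is closed under addition (cf. \cite{BG19}). If $g\neq1$, it therefore contains all large multiples of its greatest common divisor.

We call $\X$ \emph{tree-reduced} if $t\mapsto\XX_{0,t}$ is injective. For $\lambda>0$ and $x\in T((V))$ we put
\[
\|x\|_\lambda\triangleq\sum_{n\geqslant0}\lambda^n\|\pi_nx\|,\qquad\text{so that}\qquad\|xy\|_\lambda\leqslant\|x\|_\lambda\|y\|_\lambda.
\]

\subsection{Locally pure rough paths and the main theorem}

Fix an integer $m\geqslant1$.

\begin{defn}
A weakly geometric $m$-rough path is \emph{locally pure} if there is $q\in[m-1,m)$ such that
\[
\sup_{\mathcal P}\sum_{[s,t]\in\mathcal P}\|X^k_{s,t}\|^{q/k}<\infty\qquad\text{for }1\leqslant k<m.
\]
\end{defn}

The condition is empty for $m=1$. The next proposition, proved in the appendix, explains the name.

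\begin{prop}\label{prop:drift}
A locally pure $m$-rough path can be reparametrized on $[0,1]$ so that
\begin{equation}\label{eq:drift}
\|X^k_{s,t}\|\leqslant C(t-s)^{k/m+\beta}\quad(1\leqslant k<m),\qquad\|X^m_{s,t}-\psi_{s,t}\|\leqslant C(t-s)^{1+\beta},
\end{equation}
where $\beta\in(0,1)$, the \emph{drift} $\psi:[0,1]\to\Lie_m(V)$ is Lipschitz, and $\psi_{s,t}=\psi_t-\psi_s$. The \emph{local $m$-variation}
\begin{equation}\label{eq:locvar}
\Lambda_m(\X)\triangleq\lim_{\mathrm{mesh}(\mathcal P)\to0}\ \sum_{k=1}^m\Big(\sum_{[s,t]\in\mathcal P}\|X^k_{s,t}\|^{m/k}\Big)^{k/m}
\end{equation}
exists and equals the length of $\psi$.
\end{prop}

\begin{example}\label{ex:ode}
Let $l:[0,T]\to\Lie^{(m)}(V)$ be integrable and let $d\X_t=\X_t\,l(t)\,dt$. Then $X^k_{s,t}=\int_s^t\pi_kl+O\big((\int_s^t\|l\|)^2\big)$. So $\X$ is locally pure and $\Lambda_m(\X)=\int_0^T\|\pi_ml(t)\|\,dt$. A constant $l$ gives a pure rough path.
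\end{example}

\begin{example}
Extend any weakly geometric $q$-rough path with $q<m$ to degree $m$, and add the increments of a continuous path of bounded variation in $\Lie_m(V)$. The result is locally pure. For $m\geqslant3$ one may start from a Brownian sample path.
\end{example}

A functional on $V^{\otimes n}$ has \emph{finite rank} if it factors through $P^{\otimes n}$ for some continuous linear surjection $P:V\to\R^d$. Consider the condition
\begin{equation}
\|\xi\|=\sup\{B(\xi):B\text{ has finite rank},\ \|B\|\leqslant1\}\quad\text{for all }n\text{ and }\xi\in V^{\otimes n}.\tag{N}
\end{equation}
It is automatic if $\dim V<\infty$. It also holds for the injective norm, for the Hilbert--Schmidt norm, and for the projective norm when $V$ has the metric approximation property.

\begin{thm}\label{thm:main}
Let $V$ be a real Banach space with reasonable tensor algebra norms. Assume that $\dim V<\infty$ or, more generally, that {\rm(N)} holds. Then every tree-reduced locally pure $m$-rough path over $V$ satisfies
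\[
\lim_{n\to\infty,\ n\in\mathcal N(S(\X))}\Big(\Big(\frac nm\Big)!\,\|X^n_{0,T}\|\Big)^{m/n}=\lim_{\lambda\to\infty}\frac{\log\|S(\X)\|_\lambda}{\lambda^m}=\Lambda_m(\X).
\]
In particular, $L_m(\X)=\Lambda_m(\X)$.
\end{thm}

\begin{rem}
Reducedness is needed because a path followed by its reversal has trivial signature. Real scalars are needed because the complex signature of a path in $V=\mathbb C$ depends only on its increment. Condition (N) is not needed for $m=1$, where the theorem is due to Medwed \cite{Medwed26}, nor for pure rough paths (Theorem \ref{thm:pure}). We do not know whether it can be removed in general.
\end{rem}

\section{Special cases and a counterexample}\label{sec:examples}

The pure rough path $\exp(tl)$, $0\leqslant t\leqslant1$, has signature $\exp(l)$. In this case we have a non-asymptotic estimate with no restriction on the space.

\begin{thm}\label{thm:pure}
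Let $V$ be any real or complex Banach space with reasonable tensor algebra norms, and let $l=l_1+\dots+l_m$ with $l_k\in V^{\otimes k}$. For every $\lambda>0$,
\begin{equation}\label{eq:pure}
\Big|\log\|\exp(l)\|_\lambda-\lambda^m\|l_m\|\Big|\leqslant\sum_{k<m}\lambda^k\|l_k\|.
\end{equation}
If $0\neq l\in\Lie^{(m)}(V)$ and $D\triangleq\gcd\{k:l_k\neq0\}$, then
\[
\lim_{n\to\infty,\ D\mid n}\Big(\Big(\frac nm\Big)!\,\|\pi_n\exp(l)\|\Big)^{m/n}=\|l_m\|.
\]
\end{thm}

Next consider two consecutive pure pieces $l,l'\neq0$. Since $\exp(sl)\exp(tl')=1$ only if $sl=-tl'$, the path is tree-reduced unless $l'$ is a negative multiple of $l$. Theorem \ref{thm:main} then gives $L_m=\|\pi_ml\|+\|\pi_ml'\|$. For example,
\[
\exp\big({\rm e}_1+[{\rm e}_1,{\rm e}_2]\big)\exp\big(-[{\rm e}_1,{\rm e}_2]\big)\qquad\text{has}\qquad L_2=2\,\|[{\rm e}_1,{\rm e}_2]\|,
\]
whereas without the summand ${\rm e}_1$ the product equals $1$. So the lower levels cannot be treated as a small perturbation over the whole interval, although they do not appear in the answer.

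We now show that the condition $q<m$ cannot be replaced by $q\leqslant m$.

\begin{prop}
For each $m\geqslant2$ there is a tree-reduced weakly geometric $m$-rough path over $\R^2$ with $L_m(\X)=0$, for which the sums in {\rm(\ref{eq:locvar})} stay bounded away from zero along the dyadic partitions.
\end{prop}

\begin{proof}
Let ${\rm e}_1,{\rm e}_2$ be a basis of unit vectors. Let $y_t\triangleq\sum_{k\geqslant0}2^{-k/m}\operatorname{dist}(2^kt,\Z)$ be the Takagi--Landsberg function on $[0,1]$, which is $1/m$-H\"older. Lift $y_t{\rm e}_1+t{\rm e}_2$ by
\[
\XX_{s,t}\triangleq\sum_{j\geqslant0}\int_{s<u_1<\dots<u_j<t}\exp(y_{s,u_1}{\rm e}_1)\,{\rm e}_2\exp(y_{u_1,u_2}{\rm e}_1)\cdots{\rm e}_2\exp(y_{u_j,t}{\rm e}_1)\,du.
\]
For smooth $y$ this formula gives the signature. By uniform approximation, $\XX$ is multiplicative and group-like. With $h=t-s$ and $a=C\lambda h^{1/m}$, the formula gives
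\begin{equation}\label{eq:graph}
\log\|\XX_{s,t}\|_\lambda\leqslant a+\lambda he^a.
\end{equation}
Taking $\lambda=h^{-1/m}$ shows that $\|X^k_{s,t}\|\leqslant C'h^{k/m}$. So $\XX$ is the extension of a weakly geometric $m$-rough path. It is tree-reduced because its second coordinate is $t$.

Apply (\ref{eq:graph}) on $\lceil\lambda^m/R\rceil$ equal intervals. This yields $\limsup\lambda^{-m}\log\|S(\X)\|_\lambda\leqslant CR^{1/m-1}$ for every $R>0$. Hence $L_m(\X)=0$ by Lemma \ref{lem:tauber} below.

On the other hand, the increments of $y$ over the two halves of a dyadic interval of length $2^{-n}$ differ by $2^{-n/m}$, since only the term $k=n$ contributes to the difference. One of them therefore has modulus at least $\frac122^{-n/m}$. Thus $\sum|y_{s,t}|^m\geqslant2^{-m}$ over the dyadic partition of mesh $2^{-n-1}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

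In this section $\X$ satisfies the assumptions of the theorem and is parametrized as in Proposition \ref{prop:drift}. Constants $C$ may change from line to line.

\subsection{A Tauberian lemma and the upper estimate}

We first show that it suffices to compute the second limit in the theorem.

\begin{lem}\label{lem:tauber}
Let $g=(1,g_1,g_2,\dots)\neq1$ satisfy {\rm(\ref{eq:shuffle})}, and suppose that $\lambda^{-m}\log\|g\|_\lambda\to L<\infty$. Then $((n/m)!\,\|g_n\|)^{m/n}\to L$ as $n\to\infty$ in $\mathcal N(g)$.
\end{lem}

\begin{proof}
For $L'>L$, use $\|g_n\|\leqslant\lambda^{-n}\|g\|_\lambda$ with $\lambda^m=n/(mL')$. By Stirling's formula, the limit superior is at most $L$. We may therefore assume $L>0$. Put
\[
b_n\triangleq\log\|g_n\|+\frac nm\log\frac n{emL}.
\]
We know that $\limsup b_n/n\leqslant0$, and we must show that $b_n/n\to0$ on $\mathcal N(g)$. With $\nu=L\lambda^m$ and $h(x)=x\log(e/x)$,
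\[
\lambda^k\|g_k\|=\exp\big(b_k+\nu\,h(k/(m\nu))\big).
\]
The concave function $h$ attains its maximum $1$ only at $x=1$.

Fix $\varepsilon\in(0,1/4]$. For large $n\in\mathcal N(g)$, choose $\lambda$ so that $m\nu=(1-3\varepsilon/2)n$. The terms with $k\notin[(1-2\varepsilon)n,(1-\varepsilon)n]$ sum to at most $e^{(1-c)\nu}$ for some $c=c(\varepsilon)>0$, while the whole sum is $e^{\nu+o(\nu)}$. Hence some $k$ in this interval has $b_k\geqslant-\varepsilon n$.

The number $j=n-k$ lies in $[\varepsilon n,2\varepsilon n]$. It is a large multiple of $\gcd\mathcal N(g)$, so $j\in\mathcal N(g)$. By (\ref{eq:shuffle}),
\begin{equation}\label{eq:rec}
b_n\geqslant b_k+b_j-\log\binom nj\geqslant b_j-(\varepsilon+H(2\varepsilon))n,
\end{equation}
where $H(x)=-x\log x-(1-x)\log(1-x)$. For $\varepsilon=1/4$ this gives $b_n\geqslant b_j-n$ with $j\leqslant n/2$. By induction, $b_n\geqslant-Cn$ on $\mathcal N(g)$. Inserting this bound for $b_j$ in (\ref{eq:rec}) gives $\liminf b_n/n\geqslant-(2C+1)\varepsilon-H(2\varepsilon)$. Now let $\varepsilon\to0$.
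\end{proof}

The $m$-rough path $1+\psi_{s,t}$ has the extension
\[
\Psi_{s,t}\triangleq\sum_{k\geqslant0}\int_{s<u_1<\dots<u_k<t}d\psi_{u_1}\cdots d\psi_{u_k}.
\]
By (\ref{eq:drift}), Theorem \ref{thm:lyons} applies to $\X$ and $1+\psi$ on $[s,t]$ with $\varepsilon=(t-s)^\beta$. Summing over the degrees, we get for every $R>0$
\begin{equation}\label{eq:close}
\|\XX_{s,t}-\Psi_{s,t}\|_\lambda\leqslant C_R(t-s)^\beta\qquad\text{whenever }\lambda^m(t-s)\leqslant R.
\end{equation}

\begin{prop}\label{prop:upper}
For all $s\leqslant t$ and $\lambda>0$,
\[
\log\|\XX_{s,t}\|_\lambda\leqslant\lambda^m\Lambda_m(\X)+C(1+\lambda^m)^{1-\beta}.
\]
\end{prop}

\begin{proof}
Divide $[s,t]$ into $n=\lceil\lambda^m\rceil$ equal intervals, and let $\ell_i$ be the length of $\psi$ on the $i$-th one. By (\ref{eq:close}),
\[
\|\XX_{s,t}\|_\lambda\leqslant\prod_{i=1}^n\big(e^{\lambda^m\ell_i}+Cn^{-\beta}\big)\leqslant e^{\lambda^m\Lambda_m(\X)}(1+Cn^{-\beta})^n.\qedhere
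\]
\end{proof}

\subsection{Tame developments and the lower estimate}

It remains to prove
\begin{equation}\label{eq:goal}
\underline L\triangleq\liminf_{\lambda\to\infty}\lambda^{-m}\log\|S(\X)\|_\lambda\geqslant\Lambda_m(\X).
\end{equation}

\noindent\textbf{Organization of this subsection.} Section \ref{sec:tame} introduces tame developments. In Section \ref{sec:inter} we use them to attach a number $\tau(s,t)$ to each time interval, and we bound $\underline L$ from below in terms of $\tau(0,1)$. Section \ref{sec:mainlower} estimates $\tau(0,1)$ in four parts. Part I constructs the developments, Part II treats short intervals, Part III proves superadditivity, and Part IV concludes.

\subsubsection{Tame developments}\label{sec:tame}

A \emph{development} is here a continuous linear map $\Phi:V\to\operatorname{End}(W)$ of finite rank, where $W$ is a complex Banach space, possibly of infinite dimension. By (\ref{eq:reasonable}) it extends multiplicatively to $V^{\otimes n}$, with norm at most $C^n$. For $\lambda\in\mathbb C$ put
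\[
\Phi_\lambda(x)\triangleq\sum_n\lambda^n\Phi(\pi_nx),\qquad\text{so that}\qquad\|\Phi_\lambda(x)\|\leqslant\|x\|_{C|\lambda|}.
\]
From now on $\mu$ ranges over the half-plane $\operatorname{Re}\mu\geqslant0$, and $\lambda=\mu^{1/m}$ is the principal root. The path $\Gamma_t=\Phi_\lambda(\Psi_{s,t})$ solves $d\Gamma=\mu\,\Gamma\,\Phi(d\psi)$ with $\Gamma_s=\mathrm{Id}$.

\begin{defn}
A development is \emph{tame} if there are $C,c\geqslant1$ such that
\[
\|\Phi_\lambda(\Psi_{s,t})\|\leqslant C(1+|\mu|(t-s))^c\qquad\text{for all }s\leqslant t\text{ and }\mu\in i\R.
\]
\end{defn}

\begin{lem}\label{lem:growth}
If $\Phi$ is tame, there are $C$ and $\kappa\in(0,1)$ such that
\[
\|\Phi_\lambda(\XX_{s,t})\|\leqslant C\exp\big(C(|\mu|(t-s))^\kappa\big)\qquad\text{for all }s\leqslant t\text{ and }\mu\in i\R.
\]
\end{lem}

\begin{proof}
Divide $[s,t]$ into $n=\lfloor|\mu|(t-s)\rfloor+1$ equal intervals. By (\ref{eq:close}), $\Phi_\lambda(\XX_{s,t})=\prod_{i=1}^n(U_i+E_i)$, where $U_i$ is the value of $\Phi_\lambda(\Psi)$ on the $i$-th interval and $\|E_i\|\leqslant Cn^{-\beta}$.

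Put $j=\lceil n^{\beta/(c+1)}\rceil$. A product of at most $j$ consecutive $U_i$ has norm at most $A\triangleq C(1+j)^c$. Expand a product of at most $j$ consecutive factors $U_i+E_i$. A term with $k$ errors contains at most $k+1$ runs of $U_i$, so the product has norm at most
\[
A(1+CAn^{-\beta})^j\leqslant C'A.
\]
Therefore $\|\Phi_\lambda(\XX_{s,t})\|\leqslant(C'A)^{\lceil n/j\rceil}$, and any $\kappa\in(1-\beta/(c+1),1)$ will do.
\end{proof}

A \emph{coefficient} of $\Phi$ is a functional $\phi(x)=\langle w^*,\Phi(x)w\rangle$ on $T(V)$, where $w\in W$ and $w^*\in W^*$. Its restriction to $V^{\otimes n}$ is denoted by $\phi_n$. Fix $\rho>1$. Let $\mathcal C_\rho$ be the set of real-valued coefficients $\phi$ of tame developments such that
\[
\limsup_{n\to\infty}\|\phi_n\|^{1/n}\leqslant\rho.
\]
Only the coefficient is constrained here. The norm of the development plays no role.

For a functional $\omega$ on $V^{\otimes n}$, the shuffle product is
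\[
(a\sh\omega)(v_1\cdots v_k)\triangleq\sum_{I\subseteq\{1,\dots,k\},\ |I|=n}a(v_{I^c})\,\omega(v_I),
\]
where $v_I$ is the ordered product of the $v_i$ with $i\in I$. The symbol $\otimes$ between series of functionals denotes their concatenation product.

\begin{lem}\label{lem:closure}
Let $a,b\in\mathcal C_\rho$ and $\ell\in V^*$, and let $\omega$ be a finite rank functional on $V^{\otimes n}$, $n\geqslant0$. Then $(a\sh\omega)\otimes\ell\otimes b\in\mathcal C_\rho$.
\end{lem}

\begin{proof}
A block triangular development with tame diagonal blocks is tame. Indeed, for two blocks the off-diagonal part of $\Phi_\lambda(\Psi_{s,t})$ is
\[
\mu\int_s^t\Phi^{11}_\lambda(\Psi_{s,v})\,\Phi^{12}(d\psi_v)\,\Phi^{22}_\lambda(\Psi_{v,t}),
\]
and the case of finitely many blocks follows by induction.

The functional $\omega$ is a coefficient of the action $\Phi'$ of $V$ on some $T^{(n)}(\mathbb C^d)$ by left multiplication, and this action is strictly triangular. If $a$ is a coefficient of $\Phi^a$, then $a\sh\omega$ is a coefficient of $\Phi^a\otimes\mathrm{Id}+\mathrm{Id}\otimes\Phi'$. This development is block triangular with diagonal blocks $\Phi^a$, so it is tame.

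Next let $\phi^i=\langle w_i^*,\Phi^i(\cdot)w_i\rangle$ for $i=1,2$. Then $\phi^1\otimes\ell\otimes\phi^2$ is a coefficient of
\[
v\mapsto\begin{pmatrix}\Phi^1(v)&\ell(v)Q\\0&\Phi^2(v)\end{pmatrix},\qquad Qw\triangleq\langle w_2^*,w\rangle w_1,
\]
which is tame if $\Phi^1$ and $\Phi^2$ are.

Finally, the degree $k$ part of $(a\sh\omega)\otimes\ell\otimes b$ has norm at most
\[
\binom kn\|\omega\|\,\|\ell\|\sum_{i+j=k-n-1}\|a_i\|\,\|b_j\|.
\]
This gives the required growth rate.
\end{proof}

\subsubsection{An intermediate estimate through exponential type}\label{sec:inter}

Let $\mathcal H$ be the class of functions $f$ that are continuous for $\operatorname{Re}\mu\geqslant0$, holomorphic in the interior, bounded by $Ce^{C|\mu|}$, and such that
\begin{equation}\label{eq:boundary}
|f(\mu)|\leqslant A\exp(A|\mu|^\kappa)\qquad(\mu\in i\R)
\end{equation}
for some $A>0$ and $\kappa\in(0,1)$. Put $\sigma(f)\triangleq\limsup_{x\to+\infty}x^{-1}\log|f(x)|$.

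\begin{lem}\label{lem:PL}
Let $f\in\mathcal H$ satisfy {\rm(\ref{eq:boundary})}, and put $A'=A/\cos(\kappa\pi/2)$.
\begin{enumerate}
\item[(a)] $|f(x)|\leqslant A\exp(\sigma(f)x+A'x^\kappa)$ for all $x>0$.
\item[(b)] If $f\not\equiv0$, then $\sigma(f)$ is finite, and $r^{-1}\log|f(re^{i\theta})|\to\sigma(f)\cos\theta$ as $r\to\infty$ for almost every $\theta\in(-\pi/2,\pi/2)$.
\item[(c)] $\sigma(fg)=\sigma(f)+\sigma(g)$ for all $g\in\mathcal H$.
\item[(d)] Suppose that $f_n\in\mathcal H$ satisfy {\rm(\ref{eq:boundary})} with common constants, that $\sigma(f_n)\leqslant\tau$, and that $f_n\to f$ pointwise on $(0,\infty)$. Then $\sigma(f)\leqslant\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $A^{-1}f(\mu)\exp(-A'\mu^\kappa)$ has exponential type, is bounded by $1$ on $i\R$, and has the same $\sigma$ as $f$. By the Phragm\'en--Lindel\"of theorem \cite[Theorem 6.2.4]{Boas54} it is bounded by $e^{\sigma(f)\operatorname{Re}\mu}$, which gives (a). Statement (b) for this function, and hence for $f$, is the Ahlfors--Heins theorem (\cite{AH49}; see also \cite[Chapter 7]{Boas54}). Finally, (c) follows from (b), and (d) follows from (a).
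\end{proof}

For $\phi\in\mathcal C_\rho$ and $s\leqslant t$, define
\[
f^\phi_{s,t}(\mu)\triangleq\sum_{n\geqslant0}\lambda^n\phi_n(X^n_{s,t}),\qquad\tau(s,t)\triangleq\sup_{\phi\in\mathcal C_\rho}\sigma(f^\phi_{s,t}).
\]
By Proposition \ref{prop:upper} and Lemma \ref{lem:growth}, $f^\phi_{s,t}\in\mathcal H$. Also $\tau(s,t)\geqslant0$, because $\pi_0$ is a coefficient of the zero development.

\begin{prop}\label{prop:inter}
We have $\tau(0,1)\leqslant\rho^m\underline L$.
\end{prop}

\begin{proof}
For $\rho'>\rho$ we have $|f^\phi_{0,1}(\mu)|\leqslant C\|S(\X)\|_{\rho'|\lambda|}$. Since the limit in Lemma \ref{lem:PL}(b) is a full limit, $\sigma(f^\phi_{0,1})\cos\theta\leqslant(\rho')^m\underline L$ for almost every $\theta$. Let $\theta\to0$ and $\rho'\to\rho$.
\end{proof}

\subsubsection{The sharp lower estimate}\label{sec:mainlower}

\paragraph{I. Construction of tame developments.}
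Let $B$ be a finite rank functional on $V^{\otimes m}$ with $\|B\|\leqslant1$, factoring through $P:V\to\R^d$. The series $\sum_kB^{\otimes k}$, which underlies the cyclic development of \cite{LG26}, sends $\Psi_{s,t}$ to $e^{B(\psi_{s,t})}$. However, a factor of lower degree shifts the subsequent Lie elements out of step with the copies of $B$, and the resulting contractions need not be tame. We remove these contractions by occasionally replacing a block $B^{\otimes r}$ with the following functional.

\begin{lem}\label{lem:marker}
There are $r\geqslant2$ and a functional $M$ on $V^{\otimes rm}$, factoring through $P$, such that
\[
M(\xi_1\cdots\xi_r)=B(\xi_1)\cdots B(\xi_r),\qquad M(x\,\xi_1\cdots\xi_{r-1}\,y)=0
\]
whenever $\xi_j\in\Lie_m(V)$, $x\in V^{\otimes i}$, $y\in V^{\otimes(m-i)}$ and $0<i<m$.
\end{lem}

\begin{proof}
We may assume $V=\R^d$. Take $r=d^m+1$. It suffices to show that the sum of the spaces
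\[
E_0=\Lie_m(V)^{\otimes r},\qquad E_i=V^{\otimes i}\otimes\Lie_m(V)^{\otimes(r-1)}\otimes V^{\otimes(m-i)}\quad(0<i<m)
\]
is direct.

A Lyndon word is a word that is lexicographically smaller than each of its proper non-empty suffixes. The space $\Lie_m(V)$ has a basis indexed by the Lyndon words of length $m$, in which each index is the least word occurring in its basis element \cite[Theorem 5.1]{Reu93}. Consequently $E_i$ has a basis indexed in the same way by a set $\mathcal W_i$. This set consists of the words of length $rm$ whose factors of length $m$ starting after $i,i+m,i+2m,\dots$ letters are all Lyndon. Elements with distinct least words are linearly independent, so it is enough to show that the sets $\mathcal W_i$ are disjoint.

Suppose that $uv$ and $vu'$ are Lyndon words of length $m$, with $u,v$ non-empty. Then $uv<v$, and $uv$ is too long to be a prefix of $v$. So the comparison is decided within the first $|v|$ letters, and $uv<vu'$.

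Now let a word belong to $\mathcal W_i\cap\mathcal W_j$ with $i<j$. Its factors starting after $i,j,i+m,j+m,\dots$ letters overlap successively. They therefore give a strictly increasing sequence of $2(r-1)>d^m$ words of length $m$, which is impossible.
\end{proof}

Placing the copies of $M$ periodically would introduce roots of unity into the spectrum and destroy tameness. We place them at random, in a stationary way and with finite memory. By \cite[Theorem 1]{HoL16}, there is a stationary process $(c_i)_{i\in\Z}$ with values in $\{1,2,3,4\}$ such that $c_i\neq c_{i+1}$ almost surely and $(c_i)_{i<0}$ is independent of $(c_i)_{i>0}$. The next lemma is a standard consequence (cf. \cite{HSW17}).

\begin{lem}\label{lem:net}
For every $K\geqslant1$ there are an integer $\Delta\geqslant1$ and a stationary random set $Z\subseteq\Z$, unbounded in both directions, with the following properties. The gaps between consecutive points of $Z$ lie in $[K+1,2K+1]$, and $Z\cap(-\infty,0]$ is independent of $Z\cap[\Delta,\infty)$.
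\end{lem}

\begin{proof}
For each $1\leqslant j\leqslant K$, colour every residue class modulo $j$ by an independent copy of $(c_i)$. Label each integer by its $K$ colours. The labelling is stationary and finitely dependent, and distinct integers at distance at most $K$ have distinct labels.

Go through the $4^K$ labels in a fixed order. At each stage, add to $Z$ every integer with the current label that is at distance more than $K$ from all points added earlier. The points of $Z$ are then more than $K$ apart, and every integer is within distance $K$ of $Z$. Whether $i\in Z$ depends only on the labels within distance $K4^K$ of $i$, so $Z$ is finitely dependent.
\end{proof}

\begin{prop}\label{prop:phi}
There is $\phi\in\mathcal C_\rho$, with $\|\phi_n\|\leqslant\rho^n$ for all $n$, such that
\[
\phi(\xi_1\cdots\xi_k)=p_k\,B(\xi_1)\cdots B(\xi_k)\qquad(\xi_i\in\Lie_m(V)),
\]
where $p_k\geqslant0$ for all $k$, and $p_k=p_0^2>0$ for all large $k$.
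\end{prop}

\begin{proof}
Choose $K\geqslant r$ with $\|M\|\leqslant\rho^{mK}$, and take $Z$ from Lemma \ref{lem:net}. Put $M_j\triangleq M\otimes B^{\otimes(j-r)}$ for $j>K$. Define $\phi_n=0$ if $m\nmid n$, and
\begin{equation}\label{eq:phi}
\phi_{km}\triangleq\mathbb E\big[\mathbf 1_{\{0,k\in Z\}}\,M_{j_1}\otimes M_{j_2}\otimes\cdots\big],
\end{equation}
where $j_1,j_2,\dots$ are the successive gaps of $Z$ between $0$ and $k$. There are at most $k/K$ gaps, so $\|\phi_n\|\leqslant\rho^n$. The stated formula holds with $p_k=\mathbb P(0,k\in Z)$, which equals $p_0^2>0$ for $k\geqslant\Delta$. It remains to realize $\phi$ as a coefficient of a tame development.

Put $G=2K+1$ and $R=G+\Delta$. We claim that for $k\geqslant2R$, $x,y\in T(V)$ and $\xi_i\in\Lie_m(V)$,
\begin{equation}\label{eq:relation}
\phi(x\,\xi_1\cdots\xi_k\,y)=\phi(x\,\xi_1\cdots\xi_R\,\xi_{k-R+1}\cdots\xi_k\,y)\prod_{R<i\leqslant k-R}B(\xi_i).
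\end{equation}
We may take $x,y$ homogeneous, with total degree divisible by $m$. Let $\alpha=\deg(x)/m$.

Suppose first that $\alpha\notin\Z$. Then $Z$ has a point $z\in(\alpha,\alpha+G)$, and $z+r<\alpha+2R$. The copy of $M$ placed at $z$ acts on the positions $zm+1,\dots,(z+r)m$. These lie inside the product of the $\xi_i$ and are out of step with it. By Lemma \ref{lem:marker}, both sides of (\ref{eq:relation}) vanish.

Suppose now that $\alpha\in\Z$. Cut the tensor product in (\ref{eq:phi}) at the first and the last point of $Z$ in $[\alpha,\alpha+k]$. These points are within $G$ of the two ends, and between them every $M_j$ acts as $B^{\otimes j}$. The left side of (\ref{eq:relation}) therefore equals
\[
\mathbb E[UU']\prod_{G<i\leqslant k-G}B(\xi_i).
\]
Here $U$ is a function of $x$, the first $G$ of the $\xi_i$, and $Z\cap(-\infty,\alpha+G]$. Likewise $U'$ is a function of $y$, the last $G$ of the $\xi_i$, and $(Z-\alpha-k)\cap[-G,\infty)$. Neither function depends otherwise on $k$. Since $k-2G\geqslant\Delta$, we have $\mathbb E[UU']=\mathbb E[U]\,\mathbb E[U']$. By stationarity, this number is unchanged when $\xi_{R+1},\dots,\xi_{k-R}$ are deleted. This proves (\ref{eq:relation}).

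On the complexification of $T(V)$, consider the seminorm
\[
|y|\triangleq\sup\{|\phi(xy)|:x\in T(V),\ \|x\|_\rho\leqslant1\}.
\]
Let $W$ be the completion of the quotient by its kernel. Left multiplication by $x\in T(V)$ defines an operator $\Phi(x)$ on $W$ of norm at most $\|x\|_\rho$. As $\Phi$ vanishes on $\ker P$, it is a development. Moreover $\phi\in W^*$ and $\phi(x)=\langle\phi,\Phi(x)1\rangle$.

Since $x$ and $y$ are arbitrary, (\ref{eq:relation}) is an identity between operators on $W$. Integrating it and summing over $k\geqslant2R$ gives
\begin{align*}
\Phi_\lambda(\Psi_{s,t})={}&\sum_{k<2R}\mu^k\Phi(\pi_{km}\Psi_{s,t})\\
&+\mu^{2R}\int_{s<u_1<\dots<u_{2R}<t}e^{\mu B(\psi_{u_R,u_{R+1}})}\,\Phi(d\psi_{u_1})\cdots\Phi(d\psi_{u_{2R}}).
\end{align*}
For $\mu\in i\R$ the exponential has modulus one, because $B(\psi)$ is real. Since $\psi$ is Lipschitz, $\Phi$ is tame with $c=2R$.
\end{proof}

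\paragraph{II. The estimate on short intervals.}
The constants in Lemma \ref{lem:growth} do not depend on the interval. This allows us to bound a type from below by evaluating at a single point.

\begin{prop}\label{prop:local}
Let $B$ be a finite rank functional on $V^{\otimes m}$ with $\|B\|\leqslant1$, and let $\eta>0$. There is $h_0>0$ such that
\[
\tau(s,t)\geqslant B(\psi_{s,t})-\eta(t-s)\qquad\text{whenever }0<t-s\leqslant h_0.
\]
\end{prop}

\begin{proof}
Write $h=t-s$ and $\gamma=B(\psi_{s,t})/h$. Since $\tau\geqslant0$, we may assume $\gamma\geqslant\eta$. Let $\phi$ be given by Proposition \ref{prop:phi}, and put $f(\mu)=f^\phi_{s,t}(\mu/h)$. Lemmas \ref{lem:growth} and \ref{lem:PL}(a) give
\begin{equation}\label{eq:PLlocal}
|f(x)|\leqslant C\exp\big(x\,\tau(s,t)/h+Cx^\kappa\big)\qquad(x>0),
\end{equation}
with $C$ and $\kappa$ independent of $s,t$. On the other hand, (\ref{eq:close}) gives
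\begin{equation}\label{eq:value}
\Big|f(x)-\sum_{k\geqslant0}p_k\frac{(x\gamma)^k}{k!}\Big|\leqslant C_xh^\beta.
\end{equation}
Fix $x$ so large that the sum in (\ref{eq:value}) is at least $\frac12p_0^2e^{x\gamma}$ for all $\gamma\geqslant\eta$, and that $\log(4C/p_0^2)+Cx^\kappa\leqslant\eta x$. Then choose $h_0$ with $C_xh_0^\beta\leqslant p_0^2/4$. For $h\leqslant h_0$ we get $f(x)\geqslant\frac14p_0^2e^{x\gamma}$, and (\ref{eq:PLlocal}) yields $\tau(s,t)/h\geqslant\gamma-\eta$.
\end{proof}

\paragraph{III. Superadditivity.}
We use the following standard facts on rough integration \cite[Chapters 8 and 10]{FV10}. Let $\Y$ be a weakly geometric $1/m$-H\"older rough path over $\R^d$, on an interval of length at most $2$. Let $\x$ be a path in $T^{(N)}(\R^d)$ with $\x_{v'}=\x_v\YY_{v,v'}$, and let $\chi$ be a smooth real function on $T^{(N)}(\R^d)$. Solving $d\x=\x\,dY$ and integrating $d\chi$ produces a weakly geometric $1/m$-H\"older rough path $\hat\Y$ over $\R^d\oplus\R$, lying above $(Y,\chi(\x))$. It has three properties.
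\begin{enumerate}
\item[(R1)] Its H\"older norm is bounded in terms of that of $\Y$, a bound $A_0$ for $|\x|$, and the $C^{m+3}$ norm of $\chi$ on the ball of radius $A_0+1$. It depends continuously on $\chi$ in that norm.
\item[(R2)] It is the limit of the corresponding lifts of any smooth paths that converge to $\Y$ in $p$-variation, $m<p<m+1$, with the initial value of $\x$ kept fixed. Such smooth paths exist.
\item[(R3)] Its restriction to a subinterval $I$ depends on $\chi$ only through $d\chi$ near $\x(I)$.
\end{enumerate}

Call $t\in(0,1)$ \emph{regular} if $B(\psi)$ has a non-zero derivative at $t$ for some finite rank functional $B$.

\begin{prop}\label{prop:glue}
If $s<t<u$ and $t$ is regular, then $\tau(s,u)\geqslant\tau(s,t)+\tau(t,u)$.
\end{prop}

\begin{proof}
Let $a=\langle w_a^*,\Phi^a(\cdot)w_a\rangle$ and $b=\langle w_b^*,\Phi^b(\cdot)w_b\rangle$ belong to $\mathcal C_\rho$, with $\Phi^a,\Phi^b$ tame. By Lemma \ref{lem:PL}(c) it suffices to prove
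\begin{equation}\label{eq:gluegoal}
\sigma(f^a_{s,t}f^b_{t,u})\leqslant\tau(s,u).
\end{equation}
We prove this bound for the integrals $\int_s^uf^a_{s,v}f^b_{v,u}\,d\chi(\x_v)$, and then let $\chi(\x_v)$ tend to a unit step at $t$.

\medskip\noindent\emph{Step 1: coordinates.} Put $\XX_{t,v}=\XX_{0,t}^{-1}\XX_{0,v}$ for all $v\in[s,u]$. Choose a finite rank $B$ such that $B(\psi)$ has derivative $1$ at $t$. By (\ref{eq:drift}), $B(\pi_m\XX_{t,v})=v-t+o(|v-t|)$ on both sides of $t$. Hence there is $\varepsilon_0>0$ such that
\begin{equation}\label{eq:slope}
\frac{B(\pi_m\XX_{t,v})}{v-t}\geqslant\frac12\qquad(0<|v-t|\leqslant\varepsilon_0).
\end{equation}
The map $v\mapsto\XX_{t,v}$ is injective, since $\X$ is tree-reduced. By (N) and compactness, finitely many finite rank functionals distinguish $\XX_{t,v}$ from $\XX_{t,v'}$ for all pairs with $|v-v'|\geqslant\varepsilon_0$.

Choose $P:V\to\R^d$ through which these functionals, $B$, $\Phi^a$ and $\Phi^b$ all factor, and choose $N\geqslant m$ at least as large as the degrees of the functionals. Let $\Y$ be the image of $\X$ under $P$, and let $\x_v$ be the image of $\XX_{t,v}$ in $T^{(N)}(\R^d)$. Together with (\ref{eq:slope}), these choices give
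\begin{equation}\label{eq:sep}
\x_v\neq\x_{v'}\qquad\text{if }s\leqslant v\leqslant t\leqslant v'\leqslant u\text{ and }v\neq v'.
\end{equation}

\noindent\emph{Step 2: the integrals.} For smooth $\chi$, form $\hat\Y$ on $[s,u]$ and let $e^*$ denote the new coordinate. Define
\[
F_\chi(\mu)\triangleq\sum_{j,k\geqslant0}\lambda^{j+k}(a_j\otimes e^*\otimes b_k)(\hat\YY_{s,u}).
\]
Let $Qw=\langle w_b^*,w\rangle w_a$. Develop $\hat\YY_{v,v'}$ by the map
\[
\R^d\oplus\R\ni(y,z)\mapsto\begin{pmatrix}\lambda\Phi^a(y)&zQ\\0&\lambda\Phi^b(y)\end{pmatrix},
\]
and call the upper right block $J_{v,v'}$. Then $F_\chi=\langle w_a^*,J_{s,u}w_b\rangle$. By multiplicativity, every partition $\mathcal P$ of $[s,u]$ gives
\begin{equation}\label{eq:J}
J_{s,u}=\sum_{[v,v']\in\mathcal P}\Phi^a_\lambda(\XX_{s,v})\,J_{v,v'}\,\Phi^b_\lambda(\XX_{v',u}).
\end{equation}

Say that $\chi$ is \emph{$A$-bounded} if $[s,u]$ can be cut into at most three intervals, on each of which
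\begin{equation}\label{eq:Abd}
|\langle\mathsf w,\hat\YY_{v,v'}\rangle|\leqslant\frac{A^{n+1}(v'-v)^{n/m}}{(n/m)!}
\end{equation}
for all $v<v'$ and every word $\mathsf w$ with $n\geqslant0$ letters from $\R^d$ and exactly one letter $e^*$. On such an interval, summing (\ref{eq:Abd}) gives
\begin{equation}\label{eq:Jlocal}
\big\|J_{v,v'}-(\chi(\x_{v'})-\chi(\x_v))Q\big\|\leqslant C_A|\lambda|(v'-v)^{1/m}\qquad\text{if }|\mu|(v'-v)\leqslant1.
\end{equation}
In particular, $J_{v,v'}$ is then bounded in terms of $A$. Apply (\ref{eq:J}) with at most $|\mu|+3$ such subintervals. Proposition \ref{prop:upper} shows that $F_\chi$ has exponential type. Lemma \ref{lem:growth} shows that $F_\chi\in\mathcal H$, and that \emph{the constants in {\rm(\ref{eq:boundary})} depend on $\chi$ only through $A$}.

By (R1) and Theorem \ref{thm:lyons}, every smooth $\chi$ is $A$-bounded, with $A$ controlled by its $C^{m+3}$ norm on a fixed ball.

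\medskip\noindent\emph{Step 3: $\sigma(F_\chi)\leqslant\tau(s,u)$ for every smooth $\chi$.} Let $\chi$ first be a polynomial. By the shuffle identity, there are finitely many homogeneous functionals $\omega_i$, of degrees $n_i\geqslant0$, and linear forms $\ell_i$ on $\R^d$ such that
\[
\chi(\x_sg)=\chi(\x_s)+\sum_i(\omega_i\otimes\ell_i)(g)
\]
for all group-like $g$. If $Y$ is smooth, this says that $d\chi(\x_v)=\sum_i\omega_i(\YY_{s,v})\ell_i(dY_v)$. Hence
\begin{align*}
(a_j\otimes e^*\otimes b_k)(\hat\YY_{s,u})&=\int_s^ua_j(\YY_{s,v})\,b_k(\YY_{v,u})\,d\chi(\x_v)\\
&=\sum_i\big((a_j\sh\omega_i)\otimes\ell_i\otimes b_k\big)(\YY_{s,u}).
\end{align*}
By (R2), the first and last expressions also agree for the rough path $\Y$. Therefore
\[
F_\chi=\sum_i\lambda^{-n_i-1}f^{\phi^i}_{s,u},\qquad\phi^i\triangleq(a\sh\omega_i)\otimes\ell_i\otimes b.
\]
Each $\phi^i$ lies in $\mathcal C_\rho$ by Lemma \ref{lem:closure}, so $\sigma(F_\chi)\leqslant\tau(s,u)$.

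A smooth $\chi$ is the limit of polynomials $\chi_n$ in $C^{m+3}$ on the fixed ball. These are $A$-bounded with a common $A$, and $F_{\chi_n}\to F_\chi$ pointwise by (R1) and (\ref{eq:Abd}). Lemma \ref{lem:PL}(d) completes this step.

\medskip\noindent\emph{Step 4: concentration at $t$.} By (\ref{eq:sep}), there is an open ball $O$ centred at $\x_t$ that contains no $\x_v$ with $|v-t|\geqslant\varepsilon_0$. Let $\zeta$ be smooth, compactly supported in $O$, and equal to $1$ on a smaller concentric open ball $O'$. The compact sets $\x([s,t])\setminus O'$ and $\x([t,u])\setminus O'$ are disjoint by (\ref{eq:sep}). Choose a smooth $\bar\chi$ equal to $0$ near the first set and to $1$ near the second.

Let $\bar B$ be the linear function on $T^{(N)}(\R^d)$ induced by $B\circ\pi_m$. Let $\vartheta:\R\to\R$ be smooth, equal to $0$ on $(-\infty,-1/4]$ and to $1$ on $[1/4,\infty)$. Put
\[
\chi_\varepsilon\triangleq\zeta\cdot\vartheta(\bar B/\varepsilon)+(1-\zeta)\bar\chi,
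\]
where $\varepsilon$ is so small that $I_\varepsilon=[t-\varepsilon,t+\varepsilon]\subseteq[s,u]$ and $\x(I_\varepsilon)\subseteq O'$.

By (\ref{eq:slope}), $\chi_\varepsilon$ equals $0$ near $\x_v$ for $v\leqslant t-\varepsilon$, and equals $1$ near $\x_v$ for $v\geqslant t+\varepsilon$. By (R3), the left side of (\ref{eq:Abd}) vanishes on $[s,t-\varepsilon]$ and on $[t+\varepsilon,u]$, and so does $J$.

On $I_\varepsilon$ we rescale. For $v,v'\in[-1,1]$, set
\[
\Y^\varepsilon_{v,v'}=\delta_{\varepsilon^{-1/m}}\Y_{t+\varepsilon v,\,t+\varepsilon v'},\qquad\x^\varepsilon_v=\delta_{\varepsilon^{-1/m}}\x_{t+\varepsilon v}.
\]
The H\"older norm of $\Y^\varepsilon$ is at most that of $\Y$. Since $\x^\varepsilon_0=1$, the paths $\x^\varepsilon$ are uniformly bounded. Near the rescaled path, $\chi_\varepsilon$ becomes the fixed function $\vartheta\circ\bar B$. By (R1), the rescaled lifts have uniformly bounded H\"older norms. The lift commutes with the rescaling by (R2). Theorem \ref{thm:lyons} therefore gives, for $[v,v']\subseteq I_\varepsilon$ and $\mathsf w$ as in (\ref{eq:Abd}),
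\[
|\langle\mathsf w,\hat\YY_{v,v'}\rangle|\leqslant\varepsilon^{n/m}\,\frac{C^{n+1}((v'-v)/\varepsilon)^{(n+1)/m}}{((n+1)/m)!}.
\]
As $v'-v\leqslant2\varepsilon$, the functions $\chi_\varepsilon$ are $A$-bounded with $A$ independent of $\varepsilon$.

For fixed $\mu$, (\ref{eq:Jlocal}) shows that $J_{t-\varepsilon,t+\varepsilon}\to Q$ as $\varepsilon\to0$. By (\ref{eq:J}),
\[
F_{\chi_\varepsilon}(\mu)\to\langle w_a^*,\Phi^a_\lambda(\XX_{s,t})\,Q\,\Phi^b_\lambda(\XX_{t,u})w_b\rangle=f^a_{s,t}(\mu)f^b_{t,u}(\mu).
\]
Steps 2 and 3 and Lemma \ref{lem:PL}(d) now give (\ref{eq:gluegoal}).
\end{proof}

\paragraph{IV. Completion of the proof.}
We combine the last two propositions along a fine partition.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that an open interval contains no regular time. For every finite rank $B$, the Lipschitz function $B(\psi)$ then has derivative zero almost everywhere on it. By (N), $\psi$ is constant on the interval. Consequently, if $\psi_{v,v'}\neq0$, there are regular times $s<t$ in $[v,v']$ with $\psi_{s,t}$ arbitrarily close to $\psi_{v,v'}$. It suffices to take them near the infimum and the supremum of the regular times in $[v,v']$.

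Fix a partition $0=u_0<\dots<u_k=1$, finite rank functionals $B_1,\dots,B_k$ of norm at most one, and $\eta>0$. Subdivide each $[u_{j-1},u_j]$ into intervals short enough for Proposition \ref{prop:local} to apply to $B_j$. Discard those over which the increment of $\psi$ is zero, and in each remaining one choose regular times $s_i<t_i$ as above. Proposition \ref{prop:glue} and $\tau\geqslant0$ give $\tau(0,1)\geqslant\sum_i\tau(s_i,t_i)$. Applying Proposition \ref{prop:local} and letting the approximation errors tend to zero, we obtain
\[
\tau(0,1)\geqslant\sum_{j=1}^kB_j(\psi_{u_{j-1},u_j})-\eta.
\]
By (N), the supremum of the right side over all choices is the length of $\psi$. Together with Proposition \ref{prop:inter}, this gives
\[
\Lambda_m(\X)\leqslant\tau(0,1)\leqslant\rho^m\underline L.
\]
Since $\rho>1$ was arbitrary, (\ref{eq:goal}) follows. With Proposition \ref{prop:upper}, this identifies the second limit in the theorem. Lemma \ref{lem:tauber} then gives the first.
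\end{proof}

\section{Pure rough paths in arbitrary Banach spaces: proof of Theorem \ref{thm:pure}}\label{sec:pure}

This section does not use Section \ref{sec:proof}, apart from Lemma \ref{lem:tauber}. We start from contraction by a norming functional, as in \cite{LG26}, and perturb it to a left inverse of multiplication by $l$. No spectral theory is needed.

\begin{proof}[Proof of Theorem \ref{thm:pure}]
By dilation we may take $\lambda=1$. We work in the Banach algebra $\mathcal A=\{x\in T((V)):\|x\|_1<\infty\}$. The upper bound in (\ref{eq:pure}) is the inequality $\|\exp(l)\|_1\leqslant\exp\|l\|_1$.

For the lower bound, put $l'=l-l_m$ and $c=\|l_m\|-\|l'\|_1$. Since $\|\exp(l)\|_1\geqslant1$, we may assume $c>0$. Choose $B\in(V^{\otimes m})^*$ with $B(l_m)=1$ and $\|B\|=1/\|l_m\|$. Let $U$ be the operator on $\mathcal A$ that applies $B$ to the first $m$ tensor factors and annihilates the degrees below $m$. By (\ref{eq:reasonable}) and duality, $\|U\|\leqslant1/\|l_m\|$. Also $U(l_mx)=x$ for all $x$.

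The operator $Ex\triangleq U(l'x)$ has norm at most $\|l'\|_1/\|l_m\|<1$. Hence $\tilde U\triangleq(\mathrm{Id}+E)^{-1}U$ is well defined, and
\[
\tilde U(lx)=x,\qquad\tilde U1=0,\qquad\|\tilde U\|\leqslant1/c.
\]
It follows that $\pi_0\tilde U^k(l^j)$ equals $1$ if $j=k$ and $0$ otherwise. For all integers $n,k\geqslant1$ we therefore have
\[
\frac{n^k}{k!}=\pi_0\tilde U^k\exp(nl)\leqslant c^{-k}\|\exp(l)\|_1^n.
\]
Take $k=\lfloor cn\rfloor$ and let $n\to\infty$. Stirling's formula gives $\|\exp(l)\|_1\geqslant e^c$, which proves (\ref{eq:pure}).

If $l$ is a Lie polynomial, then $g=\exp(l)$ satisfies the shuffle identity, by \cite[Theorem 3.2]{Reu93} and density. A series with constant term $1$ is supported in the degrees divisible by a given integer exactly when its logarithm is, so $\gcd\mathcal N(g)=D$. The second assertion now follows from (\ref{eq:pure}) and Lemma \ref{lem:tauber}, whose proof does not depend on the scalar field.
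\end{proof}

\section*{Appendix: The drift of a locally pure rough path}
\addcontentsline{toc}{section}{Appendix: The drift of a locally pure rough path}

\begin{proof}[Proof of Proposition \ref{prop:drift}]
For $m=1$, take a Lipschitz parametrization and let $\psi$ be the path itself. Let $m\geqslant2$. The levels below $m$ form a $q$-rough path. Let $\omega$ be the sum of its $q$-variation control and the $m$-variation control of $\X$. This function is continuous and superadditive \cite[Section 3.3]{LQ02}. Using a multiple of $\omega(0,t)+t$ as the new time, we obtain on $[0,1]$
\[
\|X^k_{s,t}\|\leqslant C(t-s)^{k/q}\quad(k<m),\qquad\|X^m_{s,t}\|\leqslant C(t-s).
\]
Put $\beta=1/q-1/m$, so that $k/q\geqslant k/m+\beta$ for all $k\geqslant1$. By multiplicativity,
\[
X^m_{s,u}-X^m_{s,t}-X^m_{t,u}=\sum_{0<k<m}X^k_{s,t}X^{m-k}_{t,u}=O\big((u-s)^{1+\beta}\big).
\]
The sewing lemma \cite[Lemma 4.2]{FH20} shows that $\psi_{s,t}\triangleq\lim\sum_{[v,v']\in\mathcal P}X^m_{v,v'}$ exists along partitions of $[s,t]$ with vanishing mesh, is additive, and satisfies (\ref{eq:drift}). In particular, $\psi$ is Lipschitz.

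The difference $\pi_m\log\X_{v,v'}-X^m_{v,v'}$ is a combination of products of lower levels, so it is $O((v'-v)^{1+\beta})$. Hence $\psi_{s,t}$ is also the limit of $\sum\pi_m\log\X_{v,v'}$, and it lies in $\Lie_m(V)$.

Finally, by (\ref{eq:drift}), the terms with $k<m$ in (\ref{eq:locvar}) tend to zero. The term with $k=m$ differs from $\sum\|\psi_{s,t}\|$ by $O(\mathrm{mesh}(\mathcal P)^\beta)$, and the latter sum tends to the length of $\psi$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AH49} L. Ahlfors and M. Heins, Questions of regularity connected with the Phragm\'en--Lindel\"of principle, \emph{Ann. of Math.} 50 (1949), 341--346.
\bibitem{Boas54} R. P. Boas, \emph{Entire Functions}, Academic Press, 1954.
\bibitem{BG19} H. Boedihardjo and X. Geng, A non-vanishing property for the signature of a path, \emph{C. R. Math.} 357 (2019).
\bibitem{BG23} H. Boedihardjo and X. Geng, $\mathrm{SL}_2(\R)$-developments and signature asymptotics for planar paths with bounded variation, \emph{Rev. Mat. Iberoam.} 39 (2023), 1973--2006.
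\bibitem{BGLY16} H. Boedihardjo, X. Geng, T. Lyons and D. Yang, The signature of a rough path: uniqueness, \emph{Adv. Math.} 293 (2016), 720--737.
\bibitem{BGS20} H. Boedihardjo, X. Geng and N. P. Souris, Path developments and tail asymptotics of signature for pure rough paths, \emph{Adv. Math.} 364 (2020), 107043; arXiv:1811.12170.
\bibitem{CDLL16} T. Cass, B. K. Driver, N. Lim and C. Litterer, On the integration of weakly geometric rough paths, \emph{J. Math. Soc. Japan} 68 (2016).
\bibitem{CLN18} J. Chang, T. Lyons and H. Ni, Super-multiplicativity and a lower bound for the decay of the signature of a path of finite length, \emph{C. R. Math.} 356 (2018), 720--724.
\bibitem{FH20} P. K. Friz and M. Hairer, \emph{A Course on Rough Paths}, 2nd ed., Springer, 2020.
\bibitem{FV10} P. K. Friz and N. B. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.
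\bibitem{HL10} B. Hambly and T. Lyons, Uniqueness for the signature of a path of bounded variation and the reduced path group, \emph{Ann. of Math.} 171 (2010), 109--167.
\bibitem{HoL16} A. E. Holroyd and T. M. Liggett, Finitely dependent coloring, \emph{Forum Math. Pi} 4 (2016), e9; arXiv:1403.2448.
\bibitem{HSW17} A. E. Holroyd, O. Schramm and D. B. Wilson, Finitary coloring, \emph{Ann. Probab.} 45 (2017).
\bibitem{LG26} N. Li and X. Gao, Exact signature tail asymptotics for pure rough paths, arXiv:2606.30055, 2026.
\bibitem{Lyons98} T. Lyons, Differential equations driven by rough signals, \emph{Rev. Mat. Iberoam.} 14 (1998), 215--310.
\bibitem{LQ02} T. Lyons and Z. Qian, \emph{System Control and Rough Paths}, Oxford University Press, 2002.
\bibitem{LX17} T. Lyons and W. Xu, Hyperbolic development and inversion of signature, \emph{J. Funct. Anal.} 272 (2017); arXiv:1507.00286.
\bibitem{Medwed26} F. Medwed, Recovering the length of a path from its signature, arXiv:2611.08030, 2026.
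\bibitem{Reu93} C. Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.
\end{thebibliography}

\end{document}
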